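\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\sW}{\mathsf W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{The Eight Vertex Model.\\ Completeness and counting of string eigenvectors.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
At roots of unity the degenerate eigenvectors of the eight-vertex transfer
matrix are constructed with the string operators of Fabricius and McCoy.
The evidence that they fill whole eigenspaces has been numerical. We prove
it for every multiplet built on a regular Bethe vector. If the multiplet
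has $n$ $Q$-strings then $\lceil n/2\rceil-1$ string operators are necessary
and sufficient, and the dimension reached with fewer is given by a Verlinde
formula.
\end{abstract}

\section{Introduction}
\noindent
The eigenvalues of the eight-vertex transfer matrix $T$ were computed by
Baxter \cite{bax72}. His construction of eigenvectors \cite{bax73}, and its
algebraic form due to Takhtadzhan and Faddeev \cite{TF}, apply at the roots
of unity
\begin{equation}
2L\eta=2mK,\qquad \gcd(m,L)=1,\quad L\ge2 .
\label{root}
\end{equation}
At these points the spectrum is highly degenerate. From a conjectured
functional equation Fabricius and McCoy \cite{newdev,current} deduced that
on $N$ sites an eigenvalue with $n_B$ Bethe roots has multiplicity $2^n$ for
even $m$ and $2^{n-1}$ for odd $m$. Here $n$ is the number of $Q$-strings,
\begin{equation}
N=2n_B+nL .
\label{count}
\end{equation}
The vectors of \cite{TF} contain two free parameters $s,t$, but in general
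they span only a small part of the eigenspace. To obtain the rest, Fabricius
and McCoy introduced an operator which creates a $B$-string with an
arbitrary center \cite{current,FM}. Their numerical work on chains with
$N\le12$ indicated that sufficiently many such operators generate the
eigenspace. Three questions were left open in \cite{FM}:\\
1. Is this true in general?\\
2. How many string operators are needed?\\
3. What dimension is reached with a given number of them?

The present paper answers these questions for the homogeneous chain, for all
roots of unity (\ref{root}) and for even and odd $N$.

The closest earlier results are the following. Fabricius \cite{fab} proved
that the product of $B$-operators along an exact string vanishes, which was
assumed in \cite{current}. Deguchi \cite{deg} constructed degenerate
eigenvectors in the face formulation and introduced the function called $Y$
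below. Roan \cite{roan} studied the functional equation for even $m$. In the
six-vertex model the span of string vectors is discussed in \cite{bax02},
the creation of strings by semicyclic transfer matrices is proposed in
\cite{MLP}, and the eigenspace of the helix states is determined in
\cite{HGP}. The recent $Q$-systems for the XYZ chain \cite{Qsys} are
equations for the eigenvalues. We know of no earlier answer to questions
1--3.

The results are stated in section \ref{results}. In sections
\ref{paths}--\ref{homog} we compute the string vectors in closed form, and
in section \ref{verl} we count them.

\section{The string eigenvectors and their number.}
\label{results}
\noindent
We measure all arguments in units of $2K$ and put
\[
\gamma=2\eta=m/L,\quad \tau=iK'/2K,\quad
\Gamma=\ZZ+\tau\ZZ,\quad \Gamma'=L^{-1}\ZZ+\tau\ZZ ,
\]
with $K,K'>0$. Let $\theta(x)=\theta_1(x|\tau)$ and
\begin{equation}
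\phi(x)=\binom{\theta_2(x|2\tau)}{\theta_3(x|2\tau)},\qquad
\phi(x)\wedge\phi(x')=\theta\Big(\frac{x'+x}2\Big)\theta\Big(\frac{x'-x}2\Big),
\label{wedge}
\end{equation}
where $\wedge$ is the determinant. The vector $\phi$ is even,
$\phi(x+1)=-\sigma_3\phi(x)$ and $\phi(x+\tau)\propto\sigma_1\phi(x)$.
We write $\vartheta$ and $\Phi$ for $\theta$ and $\phi$ with $(x,\tau)$
replaced by $(Lx,L\tau)$. Thus
$\vartheta(x)\propto\prod_{j=0}^{L-1}\theta(x+j\gamma)$.

The monodromy matrix is
$\mathcal T(v)=R_{0N}(v-\xi_N)\cdots R_{01}(v-\xi_1)$ and
$T={\rm Tr}\,\mathcal T$. Baxter's matrix $R$ is normalized by a constant so
that $R(\eta)$ is $\theta(\gamma)$ times the permutation. The theorem
concerns $\xi_x=0$, but its proof also uses $\xi_x\ne0$. We put
$a(v)=\prod_x\theta(v+\eta-\xi_x)$.

\subsection{Eigenvectors without strings.}
\noindent
Throughout we use
\[
b=(s+t)/2,\qquad u=(s-t)/2 .
\]
Our $s,t$ differ from those of \cite{FM} by the shift $K$. Let $M_l(v)$ be
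the matrix with columns $\phi(s+l\gamma-v)$ and
$\phi(t+l\gamma+v)/\theta(b+l\gamma)$. Let $B_{k,l}$ be the upper right
element of $M_k^{-1}\mathcal TM_l$, and
$\Omega^l=\bigotimes_x\phi(s+(x+l)\gamma-\eta-\xi_x)$. The vectors of
\cite{TF} are
\begin{equation}
\sum_{l=0}^{2L-1}\omega^l\,
B_{l+1,l-1}(\mu_1)\cdots B_{l+M,l-M}(\mu_M)\,\Omega^{l-M}.
\label{TFvec}
\end{equation}
Assume (\ref{count}) with $mn$ even, as the construction requires. For an
integer $\nu$ put $\omega=e^{-i\pi\nu\gamma}$ and
$q(v)=e^{i\pi\nu v}\prod_{r=1}^{n_B}\theta(v-\lambda_r)$. Bethe's equations
say that the function $\Lambda$ in
\begin{equation}
\Lambda(v)q(v)=a(v)q(v-\gamma)+a(v-\gamma)q(v+\gamma)
\label{TQ}
\end{equation}
is entire. We call a solution {\em regular} if no two roots differ by $0$ or
$\pm\gamma$ modulo $\Gamma$. Then (\ref{TFvec}) with $\mu_r=\lambda_r$ is a
vector $\Psi$ with $T(v)\Psi=\Lambda(v)\Psi$.

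\subsection{Eigenvectors with strings.}
\noindent
Define
\begin{equation}
y(c)=\frac{a(c)}{q(c)q(c+\gamma)},\qquad Y(c)=\sum_{j=0}^{L-1}y(c-j\gamma).
\label{Y}
\end{equation}
By (\ref{TQ}) the poles of neighboring terms cancel. Hence $Y$ is a theta
function with period $\gamma$ which, unless it vanishes identically, has $n$
zeros modulo $\Gamma'$.

The prescription of \cite{current,FM} is to change $\eta$ into
$\eta+\epsilon$ in (\ref{TFvec}) and to add to the $\lambda_r$, for each
center $c=c_1,\dots,c_k$, the $L$ arguments
\begin{equation}
c-j\gamma-\epsilon\hat Z(c-j\gamma)\quad(0\le j<L),\qquad
\hat Z(c)=-\frac{2}{Y(c)}\sum_{j=0}^{L-1}j\,y(c-(j+1)\gamma).
\label{FMroots}
\end{equation}
In (\ref{FMroots}) $\gamma$ keeps the value $m/L$. Each block of $L$
operators is $O(\epsilon)$, and its first order term is the $B$-string
operator. A string multiplies the eigenvalue by $(-1)^m$, and we compensate
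for this by using $\omega_k=(-1)^{mk}\omega$ in place of $\omega$. The
coefficient of $\epsilon^k$ in (\ref{TFvec}) is denoted by
$\Psi(c_1,\dots,c_k)$.

Let $E$ be the sum of the eigenspaces of the family $T(v)$ for the
eigenvalues $\Lambda(v)$ and $-\Lambda(v)$. On $E$ put
$\varepsilon=T/\Lambda$, so that $\varepsilon^2=1$.

\begin{quote}
{\bf Theorem.} \em Take a regular solution for the homogeneous chain with
$n\ge1$, such that $\Psi$ does not vanish identically in $s,t$.

1. $Y$ has $n$ distinct zeros $w_1,\dots,w_n$ modulo $\Gamma'$. There is an
identification $E=(\CC^2)^{\otimes n}$, independent of $s,t$, in which
$\varepsilon=1$ for even $m$ and $\varepsilon=\pm\sigma_3^{\otimes n}$ for
odd $m$. For generic parameters $\Psi(c_1,\dots,c_k)$ equals, up to a
nonzero factor and up to vectors with fewer strings,
\begin{equation}
(1+\varepsilon)\sum_{i_1,\dots,i_k\ {\rm distinct}}\ \prod_{j=1}^k
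\frac{\vartheta(b+c_j-w_{i_j})}{\vartheta(c_j-w_{i_j})}\
\Phi_{\{i_1,\dots,i_k\}} .
\label{main}
\end{equation}
Here $\Phi_I$ is the product vector with factors $\Phi(t+w_i)$ for $i\in I$
and $\Phi(s-w_i)$ for $i\notin I$.

2. Let $r=n-2k\ge1$. As $s$, $t$ and the centers vary, the vectors with at
most $k$ strings span a space of dimension $d_k$ for even $m$ and $d_k/2$
for odd $m$, where
\begin{equation}
d_k=\sum_{j=0}^{r-1}(-1)^j\Big(2\cos\frac{\pi j}{r}\Big)^n
=2r\sum_{i\ge0}\binom{n}{k-ir}.
\label{dim}
\end{equation}

3. The vectors with at most $k$ strings span the whole eigenspace of
$\Lambda$ if and only if $k\ge\lceil n/2\rceil-1$.
\end{quote}

The first values of $d_k$ are
\[
\begin{array}{c|ccccccc}
n&2&3&4&5&6&7&8\\ \hline
d_0&4&6&8&10&12&14&16\\
d_1& &8&16&30&48&70&96\\
d_2& & & &32&64&126&224\\
d_3& & & & & &128&256
\end{array}
\]
In particular $d_0=2n$, and the variation of $s,t$ alone is sufficient
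exactly when $n\le2$. For $N=12$, $\eta=K/2$ and $n_B=0$ the eigenspace has
dimension 32, of which 6, 24 and 32 dimensions are reached with at most
zero, one and two strings.

\section{The degenerate subspace in terms of paths.}
\label{paths}
\noindent
In sections \ref{paths}--\ref{factor} the $\xi_x$ are arbitrary, $q$ is a
regular solution with $\Lambda\not\equiv0$, and the free parameters are
generic. We abbreviate $u_j=u-j\gamma$, $a_j=a(u_j)$ and $q_j=q(u_j)$.
By (\ref{count}) the product $Nm$ is even.

\subsection{Baxter's product vectors.}
\noindent
A path consists of an initial height $b$ and steps
$\sigma_1,\dots,\sigma_N=\pm1$. Its heights are
$b_x=b+\gamma(\sigma_1+\dots+\sigma_x)$. For any $\gamma$ define a matrix
$V(b,u)$, also written $V[s,t]$, by
\[
V(b,u)e_\sigma=\bigotimes_x\phi(b_{x-1}+\sigma_xz_x),\qquad z_x=u+\eta-\xi_x .
\]
The rows of $V^{-1}$ are the products of the local dual covectors, as one
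sees at the first site where two paths differ. By (\ref{wedge}) the element
$(\sigma,\sigma')$ of $V(b,u)^{-1}V(b',u')$ is therefore
\begin{equation}
\frac1{a(u)}\prod_x
\frac{\theta\big(\frac12(z_x+z'_x+\sigma'_xb'_{x-1}-\sigma_xb_{x-1})\big)\,
\theta\big(\frac12(u'-u+\sigma'_xb'_{x-1}+\sigma_xb_{x-1})\big)}
{\theta(\sigma_xb_{x-1})}.
\label{overlap}
\end{equation}
Inspection of the second factor at the sites with $\sigma_x\ne\sigma'_x$
gives a divisibility rule. The parts of $V[s,t]^{-1}V[s',t']$ which add,
respectively remove, $j$ down steps are divisible by
\begin{equation}
\prod_{i=0}^{j-1}\theta\Big(\frac{s'-s}2+i\gamma\Big),\qquad
{\rm respectively}\qquad
\prod_{i=0}^{j-1}\theta\Big(\frac{t-t'}2+i\gamma\Big).
\label{div}
\end{equation}

We use the following results of \cite{bax73,TF}. The local identities behind
them are collected in section 2 of \cite{SZZ}. The vertex-face
correspondence states that for $\beta=\pm1$
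\begin{multline}
\mathcal T(v)\,\phi(b+\beta(u-v))\otimes V(b,u)e_\sigma\\
=\sum_{\beta'}\phi(b_N+\beta'(u-v))\otimes
V(b-\beta\gamma,u)\,\sT^{\beta'\beta}(v)e_\sigma .
\label{VF}
\end{multline}
The operator $\sT^{\beta'\beta}$ does not depend on $u$. It moves the initial
and final heights by $-\beta\gamma$ and $-\beta'\gamma$. Its elements are
products of the face weights
\[
\theta(z+\gamma),\qquad \theta(\gamma)\theta(e\mp z)/\theta(e),\qquad
\theta(z)\theta(e\pm\gamma)/\theta(e),
\]
where $z=v-\eta-\xi_x$, $e$ is a height, and the first weight belongs to the
faces whose four steps agree. The operators of \cite{TF} act on paths from
$b$ to $b_N$ as
\[
\sA=\sT^{++},\qquad \sB=\sT^{+-}/\theta(b),\qquad
\sD=\sT^{--}\,\theta(b_N)/\theta(b).
\]
They have period $m$ in $v$. Products of $\sB$'s, and products of $\sD$'s,
are symmetric in their arguments. With
$\alpha(x)=\theta(x-\gamma)/\theta(x)$, and with $e$ the final height of the
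resulting paths,
\begin{multline}
\sD(v)\prod_r\sB(\mu_r)=\prod_r\big[\alpha(\mu_r-v)\sB(\mu_r)\big]\,\sD(v)\\
+\sB(v)\sum_r\frac{\theta(\gamma)\theta(e+\mu_r-v)}{\theta(e)\theta(\mu_r-v)}
\prod_{r'\ne r}\big[\alpha(\mu_{r'}-\mu_r)\sB(\mu_{r'})\big]\,\sD(\mu_r).
\label{DB}
\end{multline}
At $v=u$ there is Baxter's propagation through the vertex,
\begin{equation}
\mathcal T(u)\,\phi(b)\otimes V(b,u)e_\sigma
=a(u)\,\phi(b_N)\otimes V(b,u-\gamma)e_\sigma .
\label{prop}
\end{equation}
Comparison with (\ref{VF}) gives, for either value of $\beta$,
\begin{equation}
a(u)V(b,u-\gamma)=V(b-\beta\gamma,u)\big(\sT^{+\beta}(u)+\sT^{-\beta}(u)\big).
\label{step}
\end{equation}

Now let $\gamma=m/L$. A path is {\em closed} if $b_N\equiv b$ modulo 2. This
means that its number $M$ of down steps is congruent to $n_B$ modulo $L$. We
call $h=(N-2M)/L$ its weight. On closed paths (\ref{VF}) and Baxter's $TQ$
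relation \cite{bax73} read
\begin{align}
T(v)V(b,u)&=V(b-\gamma,u)\sA(v)+V(b+\gamma,u)\sD(v),\label{TV}\\
T(u)V(b,u)&=a(u)V(b,u-\gamma)+a(u-\gamma)V(b,u+\gamma).\label{TQV}
\end{align}

\subsection{The map from closed paths to $E$.}
\noindent
Consider families $\psi=(\psi_l)$, $l\in\ZZ/2L$, where $\psi_l$ is a
combination of closed paths with initial height $b+l\gamma$. The face
transfer matrices $(\sT(v)\psi)_l=\sA(v)\psi_{l+1}+\sD(v)\psi_{l-1}$ commute.
Let $\cE$ be their eigenspace for the eigenvalue $\Lambda(v)$. It depends on
$b$ and is graded by the weight. Put
\[
\Sigma(u)\psi=\sum_{l\ {\rm even}}V(b+l\gamma,u)\psi_l,\qquad
X_j\psi=\sum_{l=-j,-j+2,\dots,j}V(b+l\gamma,u_j)\psi_l ,
\]
and let $\Sigma_1$ be the analogue of $\Sigma$ for odd $l$. By (\ref{TV}) we
have $T\Sigma=\Sigma_1\sT$ and $T\Sigma_1=\Sigma\sT$. Hence $\Sigma$ maps
$\cE$ into $E$, and $\Sigma_1=\varepsilon\Sigma$ on $\cE$.

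Equate (\ref{TV}) and (\ref{TQV}) at the argument $u_j$ for the inner terms
of $X_{j+1}$, and use (\ref{step}) for its two end terms. With $X_{-1}=0$
the sum of these equations is
\begin{multline}
a_jX_{j+1}\psi-X_j\sT(u_j)\psi+a_{j+1}X_{j-1}\psi\\
=V[s-2j\gamma,t]\,\sT^{+-}(u_j)\psi_{-j-1}
+V[s,t+2j\gamma]\,\sT^{-+}(u_j)\psi_{j+1}.
\label{cone}
\end{multline}
Let $\psi$ have $M$ down steps and multiply by $V[s,t]^{-1}$. By (\ref{div})
the first term on the right has more than $M$ down steps and the second has
fewer. Therefore
\begin{equation}
\mbox{the part of $V(b,u)^{-1}X_j\psi$ with $M$ down steps is }
(p_j(\sT)\psi)_0 ,
\label{fus1}
\end{equation}
where $p_{-1}=0$, $p_0=1$ and $a_jp_{j+1}=\sT(u_j)p_j-a_{j+1}p_{j-1}$. For
$j<L$ the rule (\ref{div}) also shows that no other closed paths occur.

For the eigenvalue $\Lambda$ the numbers $q_j$ solve the same recursion. The
Wronskian then gives
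\begin{equation}
p_j=\frac{q_jq_{-1}}{a_0}\sum_{i=0}^jy(u_i).
\label{pj}
\end{equation}
From here on we assume $Y\not\equiv0$. Then $p_j/q_j$ is unbounded in $j$,
and so
\begin{equation}
\mbox{every $2L$-periodic solution of the recursion is proportional to $q_j$.}
\label{unique}
\end{equation}

There is a companion of (\ref{fus1}) for $T$. By (\ref{prop}) the product
$\mathcal T_j(u_{j-1})\cdots\mathcal T_1(u_0)$ acts as
\begin{equation}
\phi(b)^{\otimes j}\otimes V(b,u)e_\sigma\ \mapsto\
a_0\cdots a_{j-1}\,\phi(b_N)^{\otimes j}\otimes V(b,u_j)e_\sigma .
\label{fused}
\end{equation}
Its trace over the symmetric tensors is the fused transfer matrix, which by
the fusion relations \cite{fusion} equals $a_0\cdots a_{j-1}p_j(T)$. For
$j=L-1$ we compute this trace in the basis
$\phi(b+l\gamma)^{\otimes(L-1)}$, $l$ even. Only closed paths contribute, and
\begin{equation}
p_{L-1}(T)=\Sigma(u_{L-1})\,\Pi(u),
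\label{fus2}
\end{equation}
where $(\Pi(u)x)_l$ is the closed part of $V(b+l\gamma,u)^{-1}x$. The same
holds with odd $l$.

The map $(\Sigma,\Sigma_1)$ at the argument $u_{L-1}$ intertwines $\sT$ with
$T$ times the exchange of the two components. By (\ref{fus1}) and
(\ref{fus2}) its kernel and its cokernel are annihilated by $p_{L-1}$, which
is nonzero for the eigenvalue $\Lambda$. Hence $\Sigma:\cE\to E$ is bijective.

Define
\[
\cS(b,u)=\cS[s,t]=\Sigma(u)/q(u):\ \cE\to E .
\]
By (\ref{TQV}) we may apply (\ref{unique}) to $\varepsilon^j\Sigma(u_j)\psi$.
This gives the first of the following relations. The second holds after
relabelling $l$.
\begin{equation}
\cS(b,u-\gamma)=\varepsilon\,\cS(b,u),\qquad
\cS(b+\gamma,u)=\varepsilon\,\cS(b,u).
\label{per}
\end{equation}
For even $m$ the number $L$ is odd and $\cS$ has period $L\gamma$ in $u$, so
$\varepsilon=1$. In all cases $X_{L-1}\psi=q_{L-1}\cS\psi$, and (\ref{fus1})
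becomes
\begin{equation}
\Pi(u)x=\frac{q(u+\gamma)Y(u)}{a(u)}\,\cS(b,u)^{-1}x,\qquad x\in E,
\label{inv}
\end{equation}
for the components with even $l$. The possible poles in $u$ of $\cS$ and of
$Y\cS^{-1}$ lie at the zeros of $q(u)$ and of $q(u+\gamma)$ respectively. By
(\ref{per}) they would form complete strings, and $q$ has none. Thus
{\em $\cS$ and $Y\cS^{-1}$ are entire in $u$.}

\section{The string operator as a derivative.}
\label{string}
\noindent
Let $\psi\in\cE$ have $M$ down steps. The part of
$\cS[s',t]^{-1}\cS[s,t]\psi$ with $M+L$ down steps satisfies the eigenvalue
equation for every $s'$ and vanishes at $s'=s$. Its derivative at $s'=s$ is
therefore an element of $\cE$. We call it $\mathsf f(u)\psi$, and we show
that $\mathsf f(u)$ is the $B$-string operator with center $u$.

\subsection{A binomial formula.}
\noindent
For generic $\gamma$ let
$\sR=\sT^{+-}+\sT^{--}=\theta(b)\big(\sB+\sD/\theta(b_N)\big)$. By
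(\ref{step})
\[
\sR(u_0)\cdots\sR(u_{p-1})=a_0\cdots a_{p-1}\,V(b+p\gamma,u)^{-1}V(b,u_p).
\]
On paths from $b$ to $b_N$ the part of this operator which adds $i=p-j$ down
steps is
\begin{gather}
\Big[\prod_{r=0}^{p-1}\theta(b+r\gamma)\Big]\,C_{i,j}\,
\sB(u_j)\cdots\sB(u_{p-1})\,\sD(u_0)\cdots\sD(u_{j-1}),\label{binom}\\
C_{i,j}=\prod_{r=1}^j\frac{\theta((i+r)\gamma)}
{\theta(r\gamma)\,\theta(b_N+(r-1-i)\gamma)} .\nonumber
\end{gather}
To prove this by induction on $p$, multiply on the left by $\sR(u_{-1})$. The
operator $\sD(u_{-1})$ comes with the factor
$C_{i,j}/\theta(b_N+(j-i)\gamma)$, and we move it to the right with
(\ref{DB}). The first term of (\ref{DB}) has the coefficient
$\theta((p+1)\gamma)/\theta((j+1)\gamma)$ and produces $C_{i,j+1}$. In the sum
only $\mu_r=u_j$ survives, with the coefficient
\[
-\frac{\theta(i\gamma)\,\theta(b_N-i\gamma)}
{\theta((j+1)\gamma)\,\theta(b_N+(j-i+1)\gamma)} .
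\]
It produces $-C_{i-1,j+1}$ and cancels the contribution of $\sB(u_{-1})$.
This proves (\ref{binom}).

For $0\le j<L$ let $\sW_j$ be the part of
$\big(\partial_sV[s,t]^{-1}\big)V[s-2j\gamma,t]$ which adds $L$ down steps.
Take $\gamma=m/L+\delta$, so that $V[s+2L\gamma,t]=V[s+2L\delta,t]$. By
(\ref{div}) the part of $V[s+2L\gamma,t]^{-1}V[s-2j\gamma,t]$ which adds $L$
down steps is $2L\delta\,\sW_j+O(\delta^2)$. It is also given by
(\ref{binom}) with $i=L$. The case $j=0$ shows that
\[
\sB(c)\sB(c-\gamma)\cdots\sB(c-(L-1)\gamma)=\delta\,\sB_L(c)+O(\delta^2),
\]
which defines $\sB_L$ and recovers the vanishing proved in \cite{fab}. For
general $j$ we find on closed paths
\begin{equation}
\sW_j=\frac{C}{a_0\cdots a_{j-1}}\,\sB_L(u_j)\,\sD(u_0)\cdots\sD(u_{j-1}),
\qquad C=\frac{\prod_{r=0}^{L-1}\theta(b+r\gamma)}{2L\,a_0\cdots a_{L-1}} .
\label{W}
\end{equation}
The strings starting at $u_j$ and $u_{j+1}$ differ in one argument only, so
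\begin{equation}
\sB_L(u_{j+1})-\sB_L(u_j)=-L\,\sB'(u_j)\,\sB(u_{j+1})\cdots\sB(u_{j+L-1}).
\label{diff}
\end{equation}
This operator annihilates the image of $\sB(u_j)$, because that factor
completes the string.

\subsection{Computation of $\mathsf f$.}
\noindent
Suppose that $\psi\in\cE$ satisfies, for generic $v$,
\begin{equation}
\sD(v)\psi_{l-1}\equiv a(v-\gamma)\frac{q(v+\gamma)}{q(v)}\,\psi_l
\quad\mbox{modulo the image of }\sB(v).
\label{P}
\end{equation}
We claim that, as combinations of step sequences,
\begin{equation}
(\mathsf f(u)\psi)_l=(-1)^{ml}\,C\,\sF(u)\psi_l,\qquad
\sF(u)=\sum_{j=0}^{L-1}\frac{y(u_j)}{Y(u)}\,\sB_L(u_j).
\label{fF}
\end{equation}
Since $b\to b+\gamma$ multiplies $C$ by $(-1)^m$, it suffices to take $l=0$.

Let $g_j$ be the part of $(\partial_sV[s,t]^{-1})X_j\psi$ with $M+L$ down
steps, and apply the same operation to (\ref{cone}). The last term would have
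to gain $L+1$ down steps. By (\ref{div}) this costs a double zero, so that
term drops out. In the other term write $\sT^{+-}=\sR-\sD$. For $j\le L-2$
we get
\[
a_jg_{j+1}-\Lambda(u_j)g_j+a_{j+1}g_{j-1}
=\big(a_j\sW_{j+1}-\sW_j\sD(u_j)\big)\psi_{-j-1}.
\]
By (\ref{W}) the right side is a multiple of the operator (\ref{diff}) applied
to $\sD(u_j)\cdots\sD(u_0)\psi_{-j-1}$. By (\ref{DB}) the operator
$\sD(u_{i+1})$ maps the image of $\sB(u_i)$ into that of $\sB(u_{i+1})$. We
may therefore replace each $\sD$ by the scalar in (\ref{P}). The right side
becomes
\[
C\,\frac{a_ja_{j+1}q_{-1}}{a_0q_j}\big(\sB_L(u_{j+1})-\sB_L(u_j)\big)\psi_0 .
\]
With $g_{-1}=0$ and $g_0=C\,\sB_L(u_0)\psi_0$ the recursion gives
\[
g_jq_{j-1}-g_{j-1}q_j=C\,\frac{q_{-1}a_j}{a_0}\,\sB_L(u_j)\psi_0 .
\]
Divide by $q_jq_{j-1}$ and sum over $0\le j<L$. The result is
$g_{L-1}/q_{L-1}=C\,(q_{-1}Y/a_0)\,\sF(u)\psi_0$. By (\ref{inv}) the left
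side equals $(q_{-1}Y/a_0)(\mathsf f\psi)_0$. This proves (\ref{fF}).

\subsection{Comparison with the operator of Fabricius and McCoy.}
\noindent
Consider $\sB(\mu_0)\cdots\sB(\mu_{L-1})$ near an exact string with center
$c$. Its first order term is not changed by a common shift of the $\mu_j$. It
is therefore linear in the $L$ defects $\mu_{j-1}-\mu_j-2\eta$, where $\eta$
is the deformed value, $1\le j\le L$ and $\mu_L=\mu_0-m$. The defects of
(\ref{FMroots}) are $-2L\epsilon\,y(c-j\gamma)/Y(c)$. The deformation which
defines $\sB_L(c-j\gamma)$, with $\delta=2\epsilon$, has the $j$th defect
$-2L\epsilon$ and no other. Hence the first order term for (\ref{FMroots}) is
$2\sF(c)$.

Let $\psi^{(k)}_l$ be $\omega_k^l$ times the combination of paths
$\sF(c_k)\cdots\sF(c_1)\prod_r\sB(\lambda_r)e_{+\cdots+}$ with initial height
$b+l\gamma$. The face weights have period 1 in the heights, so
$\psi^{(k)}_{l+L}=\pm\psi^{(k)}_l$ as combinations of step sequences, with a
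sign independent of $l$. By (\ref{DB}) the family $\psi^{(0)}\in\cE$
satisfies (\ref{P}). The first order term of (\ref{DB}) gives
$\sD(v)\sB_L(c)\equiv(-1)^m\sB_L(c)\sD(v)$ modulo the image of $\sB(v)$, so
every $\psi^{(k)}$ satisfies (\ref{P}). By induction (\ref{fF}) now yields
\begin{equation}
\psi^{(k)}\propto\mathsf f(c_k)\cdots\mathsf f(c_1)\,\psi^{(0)}\in\cE .
\label{psik}
\end{equation}

One correction remains. The left indices of the $B$'s in (\ref{TFvec}) differ
from the true final heights of the paths by a multiple of $L$. This has no
effect at $\epsilon=0$. For $\epsilon\neq0$ it shifts these heights by an
amount $\zeta=O(\epsilon)$, independent of $l$, and to first order we may
compute the effect at $\gamma=m/L$.

Order a block so that its arguments are $c,c-\gamma,\dots$ from right to left.
The $L$ vectors on its right are then proportional to a single $\phi(x)$, and
(\ref{fused}) applies with $(b,u)=(x,c)$. Every path ends at a height
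$x+2i\gamma$ modulo 2. The covectors on the left give the factor
\[
\prod_{r=0}^{L-1}\phi(x+2i\gamma)\wedge\phi(x-2r\gamma+\zeta)
\ \propto\ \vartheta(x+\zeta/2)\,\vartheta(\zeta/2),
\]
which is the same for all paths. Including the normalization of the $M_l$,
the correction is a constant times $(-1)^{ml}((-\sigma_3)^{\otimes N})^m$.
This operator shifts all heights by $m$ and changes $\omega_k$ into
$\omega_{k-1}$, so the correction is a vector with one string fewer. We
conclude that, up to vectors with fewer strings,
\begin{equation}
\Psi(c_1,\dots,c_k)\propto(1+\varepsilon)\,\cS(b,u)\,
\mathsf f(c_k)\cdots\mathsf f(c_1)\,\psi^{(0)} .
\label{PsiS}
\end{equation}

\section{The factorization of the degenerate subspace.}
\label{factor}
\noindent
In this section we assume that the zeros $w_1,\dots,w_n$ of $Y$ are simple,
and we determine $\cS$. The input is the argument by which Baxter proved the
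interchange relation for his $Q$-matrices \cite{bax72,bax73}.

\subsection{The interchange relation.}
\noindent
In (\ref{overlap}) replace $(u,u')$ by $(u'-\gamma,u+\gamma)$. The first theta
function is unchanged. The ratio of the old to the new second one is
$g(\frac12(\bar b_x\pm\bar b'_x))^{\sigma_x}$ for $\sigma'_x=\pm\sigma_x$.
Here $\bar b_x=b_{x-1}+\sigma_x\eta$ and
\[
g(x)=\frac{\theta(x+\frac12(u'-u-\gamma))}{\theta(x-\frac12(u'-u-\gamma))}.
\]
The product of these ratios telescopes along the two walks
$\frac12(b_x\pm b'_x)$. For closed paths of weights $h,h'$ the walks make
$\frac12(h\pm h')L$ net steps of size $\gamma$. Using (\ref{per}) and
(\ref{inv}) we find for the blocks between the weights $h$ and $h'$
\begin{gather}
Y(u)\big[\cS(b,u)^{-1}\cS(b',u')\big]_{hh'}
=\chi_+^{\frac{h+h'}2}\chi_-^{\frac{h-h'}2}\,
Y(u')\big[\cS(b,u')^{-1}\cS(b',u)\big]_{hh'},\label{inter}\\
\chi_\pm=\frac{\vartheta(\frac12(b\pm b'+u'-u))}
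{\vartheta(\frac12(b\pm b'-u'+u))}.\nonumber
\end{gather}
By (\ref{wedge}) the $2\times2$ matrix with columns $\Phi(s-w),\Phi(t+w)$
obeys the same relation, with weights $+1,-1$ and with $\vartheta(u-w)$ in
place of $Y$. Hence so does
\begin{equation}
\cS_0=\bigotimes_{i=1}^n\big(\Phi(s-w_i),\ \Phi(t+w_i)\big),
\label{S0}
\end{equation}
with $\prod_i\vartheta(u-w_i)$ in place of $Y$.

Let $\mathsf h$ be the weight operator on $\cE$, and define on $E$
\[
G=\cS\,\mathsf h\,\cS^{-1},\qquad A=(\partial_u\cS)\,\cS^{-1}.
\]
Let $P_\sigma$ be the projector on a path vector in its basis
$V(b+l\gamma,u)$. By (\ref{inv})
\begin{equation}
G=\Big(\sum P_\sigma\Big)^{-1}\sum h(\sigma)P_\sigma\quad\mbox{on }E,
\label{GP}
\end{equation}
where the sums run over the closed paths with even $l$. The first sum acts on
$E$ as the scalar $Y/y$. From (\ref{GP}) and (\ref{per}) we see that $G$ has
the periods $2\Gamma'$ in $s$ and in $t$ separately.

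\subsection{The form of $G$.}
\noindent
The first order term of (\ref{inter}) in $u'-u$ is
\[
A(b)+A(b')=Y'/Y+\big(G(b)\,\partial_b+G(b')\,\partial_{b'}\big)
\log\big(\Phi(b)\wedge\Phi(b')\big).
\]
Put $x=\Phi_2/\Phi_1$, $\tilde G=G\,dx/db$ and
$\tilde A=A-Y'/2Y-G\,\partial_b\log\Phi_1$. The equation becomes
\[
\tilde A(x)+\tilde A(x')=\frac{\tilde G(x)-\tilde G(x')}{x-x'} .
\]
It forces $\tilde A=\frac12d\tilde G/dx$ and $d^3\tilde G/dx^3=0$. So there is
a symmetric bilinear form $J_u$ on $\CC^2$, with values in ${\rm End}\,E$,
such that
\begin{equation}
G=\frac{J_u(\Phi,\Phi)}{\Phi\wedge\Phi'},\qquad
A=\frac{Y'}{2Y}+\frac{J_u(\Phi,\Phi')}{\Phi\wedge\Phi'} .
\label{J}
\end{equation}
Here $\Phi=\Phi(b)$ and $\Phi\wedge\Phi'=\frac12\vartheta'(0)\vartheta(b)$.

Since $\cS$ and $Y\cS^{-1}$ are entire, $J_u$ has at most simple poles, at the
zeros of $Y$. Put $J_i=-2\,{\rm Res}_{u=w_i}J_u$. Then
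\begin{equation}
G=\sum_{i=1}^n\frac{J_i\big(\Phi(s-w_i),\Phi(t+w_i)\big)}
{\Phi(s-w_i)\wedge\Phi(t+w_i)} .
\label{G}
\end{equation}
Indeed the two sides have the same residues at $u=w_i$. Their difference is
elliptic in $s$ and in $t$ with at most one simple pole, at $b=0$, so it is
constant. It is also odd in $b$, so it is zero.

\subsection{The commutation relations.}
\noindent
We first show that
\begin{equation}
\big[\,G[s,t],\ G[s,t']-G[s,t]\,\big]=2\,\big(G[s,t']-G[s,t]\big).
\label{GG}
\end{equation}
Choose local bases of $\cE$ which are holomorphic in $b$ and respect the
weight. In (\ref{inter}) let $s'=s+\zeta$ and $\zeta\to0$. Then $\chi_-$ has a
simple pole. The matrix on the right is $U_1U_2$, where
\[
U_1=\cS[s_1,t_1]^{-1}\cS[s_2,t_1],\qquad
U_2=\cS[s_2,t_1]^{-1}\cS[s_2,t_1+\zeta]
\]
for suitable $s_1,s_2,t_1$. By (\ref{div}) the matrix $U_1$ does not raise the
weight, and $\cS^{-1}\partial_t\cS$ raises it by 0 or 2 only. Let $\mathsf n$
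be the part which raises it by 2. The part of $U_2$ which raises the weight by
$2j$ is then $\zeta^j\mathsf n^j/j!+O(\zeta^{j+1})$.

After conjugation by $\chi_-^{\mathsf h/2}$, the matrix $U_1$ tends to its
block diagonal part and $U_2$ tends to the exponential of a multiple of
$\mathsf n$. Thus $\cS[s,t]^{-1}\cS[s,t']=e^{\mathsf n'}U_0$, where $U_0$
preserves the weight and $\mathsf n'$ raises it by 2. Since
$e^{\mathsf n'}\mathsf he^{-\mathsf n'}=\mathsf h-2\mathsf n'$, this proves
(\ref{GG}).

The limit $t'\to t$ gives $[G,\partial_tG]=2\partial_tG$. Because $G$ is odd
in $b$ we also have $[G,\partial_sG]=-2\partial_sG$. Hence
$[G,\partial_bG]=-2\partial_uG$. The double pole of this equation at $u=w_i$
gives
\begin{equation}
[J_i(p,p'),J_i(p,p)]=2\,(p\wedge p')\,J_i(p,p)
\label{sl2}
\end{equation}
for $p=\Phi$, $p'=\Phi'$, and so for all $p,p'\in\CC^2$. The traceless
matrices $v\mapsto(v\wedge p')p+(v\wedge p)p'$ satisfy (\ref{sl2}), and these
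relations determine all their commutators. Therefore $J_i$ defines a
representation of $sl_2$ on $E$.

Put $\tilde\cS=Y\cS^{-1}$. Differentiating $\tilde\cS\cS=Y$ gives
$\tilde\cS(\partial_u\cS)\tilde\cS=Y'\tilde\cS$ at $u=w_i$. Hence the residue
of $A$ is a projector. By (\ref{J}) this residue is
$\frac12\big(1-J_i(\Phi,\Phi')/(\Phi\wedge\Phi')\big)$. So the representation
has only the weights $\pm1$ and is a sum of doublets.

Finally take the residues of (\ref{GG}) in $t$ and $t'$ at the poles belonging
to $w_i$ and $w_j$, $i\ne j$. They show that $J_j(p',p')$ commutes with
$J_i(p,p)$ for $p'=\Phi(s-w_j)$ and $p=\Phi(s-w_i)$. The substitution
$s\to2w_j-s$ fixes $p'$ and replaces $p$ by an independent vector, since
$\vartheta(w_j-w_i)\ne0$. The two operators $J_i(p,p)$ obtained in this way
generate the $i$th copy of $sl_2$. Hence different copies commute, and
\[
E=(\CC^2)^{\otimes n}\otimes\CC^{\mu},
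\]
where $\mu$ is the dimension of the part of $\cE$ of weight $n$.

By (\ref{G}) the matrices $\cS$ and $\cS_0\otimes1$ have the same $G$. By
(\ref{J}) they have the same $A$, up to a scalar. So there is a basis of $\cE$,
independent of $u$ and compatible with the weight, in which
$\cS\propto\cS_0\otimes1$. In this basis (\ref{wedge}) gives
\begin{equation}
\mathsf f(c)=\frac{\vartheta'(0)}{2\vartheta(b)}\sum_{i=1}^n
\frac{\vartheta(b+c-w_i)}{\vartheta(c-w_i)}\,\sigma_i^- .
\label{fexp}
\end{equation}

\section{The homogeneous chain.}
\label{homog}
\noindent
We now set $\xi_x=0$ and show that $Y\not\equiv0$, that its zeros are simple
and that $\mu=1$. Crossing symmetry gives $T(v)^\dagger=(-1)^NT(-\bar v)$, so
$T(v)$ is normal. The vector orthogonal to $\phi(x)$ is $\phi(\bar x+1+\tau)$.
For arbitrary $\xi$ this implies
\begin{equation}
P_\sigma(b,u;\xi)^\dagger=P_\sigma(b^*,u^*;-\bar\xi),\qquad
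b^*=\bar b+\tau,\quad u^*=1-\gamma-\bar u .
\label{adj}
\end{equation}

\subsection{$Y$ does not vanish.}
\noindent
Equations (\ref{fus1}) and (\ref{pj}) do not depend on the assumption
$Y\not\equiv0$. Apply them to $\psi=\psi^{(0)}$ with $j=L$. We have
$\psi_{l+L}=(q_L/q_0)\psi_l$, where $q_L/q_0=\omega^L(-1)^{mn_B}=\pm1$. Hence
\[
X_L\psi=(q_L/q_0)\big(\Sigma\psi+V(b,u)\psi_0\big).
\]
It follows that the part of $V(b,u)^{-1}\Sigma\psi$ with $n_B$ down steps is
$(Y/y)\psi_0$, and similarly for every even $l$.

On the set $b=b^*$, $u=u^*$ the path bases are orthogonal. If $Y\equiv0$ then
on this set $\Sigma\psi$ is orthogonal to each of its terms, and so it
vanishes. By analyticity it vanishes for all $b,u$. This contradicts
$\Psi\not\equiv0$.

\subsection{The zeros of $Y$ are simple.}
\noindent
We use a reality argument of the kind introduced by Mukhin, Tarasov and
Varchenko \cite{MTV}. The function $\overline{q(-\bar v)}$ solves (\ref{TQ}).
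By (\ref{unique}) its ratio to $q$ has period $\gamma$ and is therefore entire.
The modulus of the ratio is doubly periodic, so the ratio is constant. After
rescaling $q$, both $y$ and $Y$ are invariant under
$f(u)\mapsto\overline{f(-\gamma-\bar u)}$.

Suppose that $Y$ has a multiple zero. Split the multiple zeros symmetrically,
keeping their sum fixed. This gives an invariant theta function $\tilde Y$,
arbitrarily close to $Y$ and with the same multipliers. We can arrange that its
zeros are simple and that two of them, $w_i\ne w_j$, are exchanged by
$w\mapsto-\bar w$ modulo $\Gamma'$. The function
\[
a(u)+L^{-1}q(u)q(u+\gamma)\big(\tilde Y(u)-Y(u)\big)
\]
is proportional to the function $a$ of a chain with small $\xi_x$, and
$-\bar\xi$ is a permutation of $\xi$. The same $q$ solves Bethe's equations for
this chain, and its function (\ref{Y}) is proportional to $\tilde Y$. By
continuity $\Lambda\not\equiv0$ and $E\ne0$, so section \ref{factor} applies.

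Let $\check R$ be the product of normalized exchange matrices which carries the
chain $\xi$ into the chain $-\bar\xi$. It is close to the identity, so the form
$(x,x')=\langle\check Rx,x'\rangle$ has $(x,x)\ne0$ for $x\ne0$. By the
vertex-face correspondence $\check R$ intertwines the projectors on the paths
with given ends. From (\ref{GP}) and (\ref{adj}) we get on $E$
\[
(x,G(b,u)x')=(G(b^*,u^*)x,x').
\]
The residue at $u=w_i$ is $(x,e_ix')=(e_jx,x')$, where $e_i\ne0$ and $e_j$ are
nilpotent operators acting on the factors $i$ and $j$ of $E$. Choose $x'$ with
$e_ix'\ne0$ and $e_jx'=0$. Then $x=e_ix'$ has $(x,x)=0$, a contradiction.

\subsection{The multiplicity $\mu$ is one.}
\noindent
We first show that the Jacobian of Bethe's equations does not vanish. Otherwise
vary the roots along a null vector. The unwanted terms of \cite{TF} are
proportional to Bethe's equations, so $(T-\Lambda)\dot\Psi=\dot\Lambda\Psi$.
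Since $T$ is normal, $\dot\Lambda=0$. Then $\dot q$ solves (\ref{TQ}), and by
(\ref{unique}) the function $\dot q/q$ has period $\gamma$. It can have no
poles, so the null vector is zero.

Now consider the commuting operators $\sA(v)+\kappa\sD(v)$ on the families with
$n_B$ down steps. This space has dimension $2L\binom N{n_B}$. For $\kappa=0$
and generic $\xi$ their Bethe equations have the simple solutions
$\{\xi_x-\eta:x\in I\}$, with $|I|=n_B$ and any $\omega^{2L}=1$. The
corresponding vector is nonzero, because exactly one configuration of faces
with nonzero weight contributes to its component with down steps at $I$. The
eigenvalues are distinct. Hence on an open set of $(\xi,\kappa)$ the spectrum
is simple and every eigenvalue has the Bethe form.

A shift of a root by $\tau$ only changes $\omega$ by a root of unity, so the
Bethe data range over a compact complex space. Having an eigenvalue of Bethe
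form is therefore a closed analytic condition on an eigenline. It persists on
the connected dense set of $(\xi,\kappa)$ where $\sA(v_0)+\kappa\sD(v_0)$ has
simple spectrum, $v_0$ being fixed and generic.

If $\mu\ge2$, then as $(\xi,\kappa)\to(0,1)$ in this set two different
eigenvalues tend to $\Lambda$. By (\ref{unique}) any limit of their
$q$-functions is $q$ times a function of period $\gamma$. This factor has no
poles, and hence no zeros. So both sets of Bethe data tend to
$(\omega,\lambda)$. As the Jacobian is nonzero, this contradicts the implicit
function theorem. Therefore $\mu=1$.

By (\ref{per}) we have $\varepsilon G(b,u)\varepsilon=G(b+\gamma,u)$, and
$\Phi(x+\gamma)=(-\sigma_3)^m\Phi(x)$. For odd $m$ Schur's lemma gives
$\varepsilon=\pm\sigma_3^{\otimes n}$. Equations (\ref{PsiS}), (\ref{S0}) and
(\ref{fexp}) now give (\ref{main}). This proves part 1 of the theorem.

\section{The dimension of the span of the string vectors.}
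\label{verl}
\noindent
The $n$ functions $\vartheta(b+c-w_i)/\vartheta(c-w_i)$ of $c$ have different
poles and are linearly independent. By (\ref{main}) the vectors with at most
$k$ strings therefore span $(1+\varepsilon)U_k$, where $U_k$ is the span of the
$\Phi_I$ with $|I|\le k$ and arbitrary $s,t$. The annihilator $U_k^\perp$
consists of the multilinear forms which vanish to order at least $k+1$ along
the curve
\[
s\mapsto\big(\Phi(s-w_1),\dots,\Phi(s-w_n)\big)\in(\mathbb P^1)^n .
\]
We show that these forms are the conformal blocks of level $\ell=n-2k-2=r-2$ on
the elliptic curve $\CC/\Gamma'$.

We use the following form of the Verlinde formula \cite{verlinde}. Consider
the moduli stack of rank two bundles with trivial determinant on an elliptic
curve, with a line $\mathsf l_i$ in the fibre at each of several distinct
points. Let $\mathcal D$ be the inverse of the determinant of cohomology. For
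$0\le m_i\le\ell$ the space of sections of
$\mathcal D^\ell\otimes\bigotimes_i\mathsf l_i^{-m_i}$ has dimension
\begin{equation}
\sum_{j=1}^{\ell+1}\ \prod_i
\frac{\sin((m_i+1)\pi j/(\ell+2))}{\sin(\pi j/(\ell+2))}.
\label{verlinde}
\end{equation}

Fix a further point $w_0$. Let $\mathcal M$ be the smooth irreducible stack of
rank two bundles with determinant $\mathcal O(w_0)$ and with lines at
$w_1,\dots,w_n$. Put
$\mathcal N=\mathcal D^\ell\otimes\bigotimes_{i=1}^n\mathsf l_i^{-1}$. We claim
that
\begin{equation}
U_k^\perp=H^0(\mathcal M,\mathcal N).
\label{blocks}
\end{equation}

There is exactly one stable bundle $\cV$ with this determinant \cite{atiyah}.
Its projectivization is flat, with monodromies $\sigma_3$ and $\sigma_1$. The
maps $z\mapsto\Phi(s-z)$ define line subbundles of $\cV$. By (\ref{wedge}) two
of them meet in one point, so they have degree zero. Every line bundle of degree
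zero embeds in $\cV$ in exactly one way, and our family is complete and not
constant. Hence it contains all subbundles of degree zero. On the open part of
$\mathcal M$ where the bundle is $\cV$, the sections of $\mathcal N$ are the
multilinear forms $f$ on $(\CC^2)^n$. The automorphism $-1$ imposes no
condition, because $\ell+n$ is even.

The other bundles are sums of two line bundles whose degrees differ by
$1,3,\dots$. They form strata of codimension $1,3,\dots$. So $f$ extends to
$\mathcal M$ if and only if it is regular along the first stratum, where the
bundle is $\cL_0\oplus\cL_1$ with $\deg\cL_i=i$. A transversal to this stratum
is the family of extensions
\[
0\to\cL_0\to\cV_e\to\cL_1\to0,\qquad e\in{\rm Ext}^1(\cL_1,\cL_0)\cong\CC .
\]
For $e=\zeta^2\ne0$ the matrix ${\rm diag}(\zeta^{-1},\zeta)$ is an isomorphism
from $\cV_e$ to $\cV_1=\cV$. It acts on the determinant of cohomology as
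$\zeta$, since $\chi(\cL_0)=0$ and $\chi(\cL_1)=1$. On this family the section
$f$ therefore has the value
\[
\zeta^{\ell}f\big(\zeta^{-1}p_1+\zeta p'_1,\ \dots,\
\zeta^{-1}p_n+\zeta p'_n\big),
\]
where $p_i\propto\Phi(s-w_i)$ lies in $\cL_0$ and $p'_i$ is a complementary
vector. The terms with $j$ primed vectors carry the power
$\zeta^{\ell-n+2j}=e^{j-k-1}$. They are all regular if and only if the terms
with $j\le k$ vanish. This proves (\ref{blocks}).

A bundle with trivial determinant and a line $\mathsf l_0$ at $w_0$ determines,
by an elementary modification, a bundle with determinant $\mathcal O(w_0)$.
This map is a $\mathbb P^1$-bundle, and it pulls $\mathcal D$ back to
$\mathcal D\otimes\mathsf l_0^{-1}$. For $\ell\ge1$ we may thus apply
(\ref{verlinde}) with $m_0=\ell$ and $m_1=\dots=m_n=1$. The result is
\begin{equation}
2^n-\dim U_k=\sum_{j=1}^{r-1}(-1)^{j-1}\Big(2\cos\frac{\pi j}r\Big)^n .
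\label{codim}
\end{equation}
For $\ell\le0$ both sides vanish. To see this, fix the subsheaf of sections
whose value at $w_1$ lies in $\mathsf l_1$, and vary the bundle containing it.
The resulting projective lines cover $\mathcal M$, and $\mathcal N$ has degree
$\ell-1<0$ on them.

This proves $\dim U_k=d_k$. The second form of (\ref{dim}) follows by expanding
the power of the cosine and summing over $j$.

For even $m$ we have $\varepsilon=1$, and part 2 is proved. For odd $m$ the
space $U_k$ is invariant under $\sigma_3^{\otimes n}$, which corresponds to the
shift $s\to s+1/L$. The dimensions of its two eigenspaces are lower
semicontinuous functions of $(w_1,\dots,w_n)$ with constant sum. They are
therefore constant on the connected set of configurations in $\CC^n$ which are
distinct modulo $\Gamma'$. The shift $w_1\to w_1+\tau$ acts on $U_k$ by
$\sigma_1$ in the first factor and exchanges the two eigenspaces. So each has
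dimension $d_k/2$.

Finally, the right side of (\ref{codim}) is the trace of the $n$th power of the
adjacency matrix of $\{1,\dots,r-1\}$ times the reflection $j\to r-j$. It counts
the walks of $n$ steps from a point to its mirror image. Such walks exist for
$r\ge3$ and do not exist for $r\le2$. Hence $U_k=E$ if and only if $n-2k\le2$,
which is part 3.

We close with two remarks.\\
1.\\
The theorem covers the multiplets for which the construction of
\cite{current,FM} is defined, namely those built on a nonzero regular Bethe
vector. Examples with $n_B=0$ exist for every admissible $n$. We do not claim
that every eigenvalue of $T$ is of this kind. In particular, solutions with the
singular roots $\pm\eta$ are not treated.\\
2.\\
The operator (\ref{G}) has the form of the current of the XYZ Gaudin model
\cite{ST} on the isogenous curve $\CC/\Gamma'$, with spins $\frac12$ at the
zeros of $Y$. This identifies the symmetry generated by the string operators on
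these multiplets. The relation between that Gaudin model and conformal blocks
for the twisted bundle on an elliptic curve is due to Kuroki and Takebe
\cite{KT}.

\end{document}
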